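\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\tO}{\widetilde O}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of finite-time blow-up for LLG]{A short proof of finite-time blow-up at prescribed points for the Landau-Lifshitz-Gilbert equation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
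Wei, Zhang and Zhou used parabolic gluing to construct smooth solutions of the Landau-Lifshitz-Gilbert equation from $\R^2$ into $S^2$ that concentrate a degree one bubble at each of $N$ prescribed points, at the scale $|\ln T|(T-t)/|\ln(T-t)|^{2}$. We give a short proof of their theorem. The scale and phase of a bubble are defined by a residue of the stereographic coordinate, and their evolution is found by testing the equation against one backward heat kernel. The errors are controlled by covariant energy inequalities for the antiholomorphic derivative and by the Cauchy-Pompeiu formula. No linearized flow and no non-local equation has to be solved. The leading scale and phase of each bubble can be prescribed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

We study maps $u:\R^2\times[0,T)\to S^2\subset\R^3$ that solve the Landau-Lifshitz-Gilbert equation (LLG)
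\begin{equation}\label{LLG}
u_t=a(\Delta u+|\nabla u|^2u)-b\,u\wedge\Delta u,\qquad u(\cdot,0)=u_0,
\end{equation}
where $a>0$ and $a^2+b^2=1$. The case $b=0$ is the harmonic map flow (HMF), and the excluded case $a=0$ is the Schr\"odinger map flow. A smooth solution can break down only by concentrating energy; see Struwe \cite{Struwe} for HMF, and Guo-Hong \cite{GH} and Harpes \cite{Harpes} for LLG.

For HMF, such a breakdown was first exhibited by Chang, Ding and Ye \cite{CDY}. The rate $(T-t)/|\ln(T-t)|^2$ was predicted by van den Berg, Hulshof and King \cite{BHK}. It was established by Rapha\"el and Schweyer \cite{RS} for corotational maps, and by D\'avila, del Pino and Wei \cite{DPW} without symmetry. Merle, Rapha\"el and Rodnianski \cite{MRR} obtained the same rate for equivariant Schr\"odinger maps. Equivariant blow-up for LLG was analyzed formally in \cite{BW} and constructed by Xu and Zhao \cite{XZ}.

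Wei, Zhang and Zhou \cite{WZZ} constructed solutions of \eqref{LLG} that blow up simultaneously at any finite set of points. Their proof is the only one known to us. It uses a linear theory in every Fourier mode, the distorted Fourier transform, kernel bounds for parabolic systems with Dini coefficients, and the approximate inverse of a non-local operator from \cite{DPW}. The proof below uses none of these. Its only inputs are local well-posedness, textbook inequalities and Brouwer's theorem.

\subsection{Main results}

Let $Q_\gamma$ be the rotation by the angle $\gamma$ about the third axis, and set
\[
W(y)=\frac{(2y_1,\,2y_2,\,|y|^2-1)}{|y|^2+1},\qquad U_\infty=(0,0,1),\qquad \la_*(t)=\frac{|\ln T|\,(T-t)}{|\ln(T-t)|^2}.
\]

\begin{theorem}\label{thm}
Let $a>0$ and $a^2+b^2=1$. Fix distinct points $q_1,\dots,q_N\in\R^2$ and numbers $\kappa_j^*>0$, $\gamma_j^*\in\R$, and let $\epsilon_0=1/25$. For every sufficiently small $T>0$ there is a smooth map $u_0:\R^2\to S^2$ whose solution is smooth on $[0,T)$ and has the form
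\begin{equation}\label{form}
u(x,t)=-(N-1)U_\infty+\sum_{j=1}^NQ_{\gamma_j(t)}W\Big(\frac{x-\xi_j(t)}{\la_j(t)}\Big)+\Phi(x,t),
\end{equation}
where, uniformly in $t\in[0,T)$,
\[
\Big|\frac{\la_j(t)}{\kappa_j^*\la_*(t)}-1\Big|+|\gamma_j(t)-\gamma_j^*|\lesssim\frac{\ln|\ln T|}{|\ln T|},\qquad |\xi_j(t)-q_j|\le (T-t)^{1+\epsilon_0},
\]
\[
\|\Phi(\cdot,t)\|_{L^\infty}\lesssim T^{1/20},\qquad \|\nabla\Phi(\cdot,t)\|_{L^\infty}\lesssim\la_*(t)^{\epsilon_0-1}.
\]
The gradient blows up exactly at the points $q_j$: one has $|\nabla u(q_j,t)|\sim\|\nabla u(\cdot,t)\|_{L^\infty}\sim\la_*(t)^{-1}$, while $\nabla u$ stays bounded outside any neighborhood of $\{q_1,\dots,q_N\}$.
\end{theorem}

\begin{corollary}\label{cor}
As $t\to T$, $\Phi(\cdot,t)$ converges in $L^\infty\cap H^1_{\rm loc}$ to a limit $u_*-U_\infty$, and
\[
|\nabla u(\cdot,t)|^2dx\ \overset{*}{\rightharpoonup}\ |\nabla u_*|^2dx+8\pi\sum_{j=1}^N\delta_{q_j}.
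\]
\end{corollary}

\begin{remark}
These statements contain Theorem 1 and Corollary 1.1 of \cite{WZZ}. There the error in $\la_j$ and $\gamma_j$ is $O(|\ln T|^{-1/2})$, and the constants $\kappa_j^*$ and $\gamma_j^*\in[-\pi/2,\pi/2]$ are produced by the construction. Here they can be chosen freely, for instance independently of $a$ and $b$.
\end{remark}

\subsection{Strategy and novelties in the construction}

In a stereographic coordinate $w$, a bubble is a simple pole $p/(z-\xi)$, and the antiholomorphic derivative $\psi$ of $u$ measures how far $u$ is from an exact multi-bubble. Commuting covariant derivatives with \eqref{LLG} gives energy inequalities for $\psi$ and for two of its derivatives. The large curvature term has a good sign, so no orthogonality condition is needed. These inequalities are global in space and do not depend on the number of bubbles.

The blow-up rate comes from the following picture. Outside a bubble, $\db w$ nearly solves a linear heat equation. Inside the bubble it is absorbed, with a flux proportional to $\dot p$. Let $M$ be a suitably normalized average of $\db w$ against the backward heat kernel centered at $(q_j,T)$, and let $\ell=|\ln(T-t)|$. Two integrations by parts give
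\[
M\approx\ell\,\dot p,\qquad \frac{dM}{d\ell}\approx-\dot p .
\]
Hence $\ell M$ is nearly constant and $\dot p$ is proportional to $\ell^{-2}$. This pair of relations replaces the non-local equation of \cite{DPW,WZZ}.

\subsection{Comments on related techniques}

Several ingredients come from earlier work. The Bogomol'nyi factorization and the repulsivity of the conjugate operator underlie the equivariant constructions in \cite{RSt,RR,MRR,RS}. Gustafson, Nakanishi and Tsai \cite{GNT} used the equation for $\psi$ to study equivariant LLG. Nonlinear covariant derivatives, combined with a third-order energy, were used for the Chern-Simons-Schr\"odinger equation by Kim, Kwon and Oh \cite{KKO}, and Kim \cite{Kim} derived blow-up rates from higher energy bounds in that setting. Lemma \ref{energy} is modeled on these works.

For HMF without symmetry, the smallness of $\psi$ was exploited by Topping \cite{Topping}. Song and Waldron \cite{SW} bounded $\psi$ by means of its Bochner formula. He, Li and Song \cite{HLS} then bounded the tension in $L^2$ and sharpened the upper bound on the blow-up scale; they also describe an extension of \cite{SW} to LLG due to Li and Song. Our initial data contain the usual first corrector of \cite{BHK,RS}, and the final shooting argument is standard, as in \cite{CMM}. To our knowledge, what is new is the use of residues as modulation parameters in this problem, together with Lemmas \ref{map}, \ref{velocity} and \ref{reduced}.

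\subsection{Main steps of the construction}

Section \ref{s2} derives the energy inequalities. Section \ref{s3} defines the parameters, the bootstrap assumptions and a $6N$-dimensional family of initial data. Section \ref{s4} describes $u$ and $u_t$ at a fixed time, and Section \ref{s5} determines $\dot p_j$. Section \ref{s6} closes the bootstrap and selects the initial datum.

\section{Notations and preliminaries}\label{s2}

Implicit constants may depend on $a,b,N,q_j,\kappa_j^*,\gamma_j^*$, but not on $T$, on $t$, or on the datum chosen from the family in Section \ref{s3}. The time $T$ is small in terms of these constants. We write $\|\cdot\|_n$ for the norm of $L^n(\R^2)$, and $\jb y=(1+|y|^2)^{1/2}$. Set
\[
s=T-t,\qquad \ell=|\ln s|,\qquad \ell_0=|\ln T|,\qquad m=\frac{\ell_0}{\ell^2},\qquad K=\ln\ell_0,\qquad \nu=4(a+ib).
\]
Then $\la_*=ms$, $\dot\la_*=-m(1+2/\ell)$ and $\ell^{-2}\le m\le1$. We write
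\[
A\lessapprox B\quad\text{or}\quad A=\tO(B)\qquad\text{if }|A|\le C_\epsilon s^{-\epsilon}B\text{ for every }\epsilon>0 .
\]
All powers of $\ell$, $m$ and $K$ are $\tO(1)$. A quantity that is $\tO(s^\theta)$ with $\theta>0$ is $O(m)$.

We put $z=x_1+ix_2$, $\pp=\frac12(\pp_1-i\pp_2)$ and $\db=\frac12(\pp_1+i\pp_2)$. We use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_n\le C_n\|f\|_2^{2/n}\|\nabla f\|_2^{1-2/n}\quad(2\le n<\infty),\qquad \|f\|_\infty^2\lesssim\|f\|_4\|\nabla f\|_4,
\end{equation}
and the Calder\'on-Zygmund bounds $\|\nabla f\|_n\le C_n\|\db f\|_n$ and $\|\nabla^2f\|_n\le C_n\|\Delta f\|_n$ for $1<n<\infty$. The Cauchy transform $\mathcal Cf=(\pi z)^{-1}*f$ solves $\db\mathcal Cf=f$. If $f$ is supported in a disc $B$ of radius $r$, Young's inequality gives
\begin{equation}\label{Cauchy}
\|\mathcal Cf\|_{L^n(B)}\lesssim r\|f\|_n\quad(1\le n\le\infty),\qquad \|\mathcal Cf\|_{L^4(B)}\lesssim r^{1/2}\|f\|_2 .
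\end{equation}

\begin{prop}[Local theory]\label{local}
Let $u_0:\R^2\to S^2$ satisfy $u_0-U_\infty\in H^k$ for all $k$. Then \eqref{LLG} has a unique maximal solution with $u-U_\infty\in C^\infty([0,T_{\max});H^k)$ for all $k$. If $T_{\max}<\infty$, then $\|\nabla u\|_\infty$ is unbounded. On compact subintervals of $[0,T_{\max})$, the solution depends continuously on $u_0$ in these spaces.
\end{prop}

This is standard; see \cite[Section 1]{Melcher}. That section holds in every dimension, and its proofs also cover $b=0$. Continuous dependence follows by interpolating the $H^k$ bounds and the $L^2$ stability estimate proved there.

\subsection*{Covariant form of the equation}
Define multiplication by $i$ on $T_uS^2$ by $iX=-u\wedge X$. Let $D_1,D_2,D_t$ be the covariant derivatives along $u$, and put $D=\frac12(D_1-iD_2)$ and $\bar D=\frac12(D_1+iD_2)$, so that $D^*=-\bar D$. Set
\[
\phi=\tfrac12(\pp_1u-i\pp_2u),\qquad \psi=\tfrac12(\pp_1u+i\pp_2u),\qquad Y=\bar Du_t .
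\]
Then $|\nabla u|^2=2(|\phi|^2+|\psi|^2)$ and $4D\psi=\Delta u+|\nabla u|^2u$. Hence \eqref{LLG} gives
\begin{equation}\label{cov}
u_t=\nu D\psi,\qquad D_t\psi=Y .
\end{equation}

The functions $w=(u_1-iu_2)/(1+u_3)$ and $v=1/w$ are holomorphic coordinates on $S^2$. We write $u=S(w)$, so that $S(0)=U_\infty$ and
\[
S\Big(\frac{p}{z-\xi}\Big)=Q_\gamma W\Big(\frac{x-\xi}{\la}\Big)\qquad\text{for }p=\la e^{-i\gamma}.
\]
Let $f$ be $w$ or $v$, and let $\rho=1+|f|^2$. A tangent vector $X$ has length $2|df(X)|/\rho$, and the covariant derivative acts on $df(X)$ as $\pp_\alpha-2\rho^{-1}\bar f\pp_\alpha f$. This gives
\begin{gather}
f_t=\nu\Big(\pp\db f-\frac{2\bar f}{\rho}\,\pp f\,\db f\Big),\qquad\text{equivalently}\qquad \pp\Big(\frac{\db f}{\rho^2}\Big)=\frac{f_t}{\nu\rho^2}-\frac{2f|\db f|^2}{\rho^3},\label{chart}\\
|\db f_t|\le\frac\rho2\big(|Y|+|f||\psi||u_t|\big),\label{dbft}\\
[D,\bar D]=\tfrac12(|\phi|^2-|\psi|^2),\qquad \big|[D_t,D]\big|+\big|[D_t,\bar D]\big|\lesssim|u_t||\nabla u| .\label{comm}
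\end{gather}
Integrating by parts, we obtain for tangent fields $X\in H^1$ the Bochner identity
\begin{equation}\label{Bochner}
\|DX\|_2^2=\|\bar DX\|_2^2+\frac12\int(|\phi|^2-|\psi|^2)|X|^2 .
\end{equation}

\begin{lemma}\label{energy}
Let $\mathcal F=\big\||\nabla u||\psi||u_t|\big\|_2+\|u_t\|_4^2$. Every solution given by Proposition \ref{local} satisfies
\[
\frac d{dt}\|\psi\|_2^2\le0,\qquad \frac d{dt}\|u_t\|_2^2\le C\mathcal F\|u_t\|_2,\qquad \frac d{dt}\|Y\|_2^2\le C\big(\mathcal F^2+\|\psi\|_\infty^2\|Y\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Let $J=\nu[D_t,D]\psi$. By \eqref{comm}, $\|J\|_2\lesssim\mathcal F$. Differentiating \eqref{cov} gives
\[
D_t\psi=\nu\bar DD\psi,\qquad D_tu_t=\nu D\bar Du_t+J,\qquad D_tY=\nu\bar DDY+\bar DJ+[D_t,\bar D]u_t .
\]
Pair these equations with $\psi$, $u_t$ and $Y$, and use $\operatorname{Re}\nu=4a>0$. The first two claims follow at once, and the third equation gives
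\[
\frac12\frac d{dt}\|Y\|_2^2+4a\|DY\|_2^2\le\|J\|_2\|DY\|_2+C\|u_t\|_4^2\,\big\||\nabla u|Y\big\|_2 .
\]
By \eqref{Bochner}, $\||\nabla u|Y\|_2^2\le4\|DY\|_2^2+4\|\psi\|_\infty^2\|Y\|_2^2$. Young's inequality finishes the proof.
\end{proof}

\section{Modulation parameters and initial data}\label{s3}

\subsection{Parameters and bootstrap assumptions}

Let $k_j=\kappa_j^*e^{-i\gamma_j^*}$ and $r_j=\kappa_j^*\la_*$. The reference configuration is
\[
U_*=U_\infty+\sum_{j=1}^N\Big[S\Big(\frac{k_j\la_*}{z-q_j}\Big)-U_\infty\Big].
\]
Fix $d>0$ such that the discs $B(q_j,3d)$ are disjoint. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. When working near $q_j$, we write
\[
\chi_r=\chi\Big(\frac{z-q_j}r\Big),\qquad \Res_rf=-\frac1\pi\int f\,\db\chi_r\,dx .
\]
Only the values of $f$ on the annulus $r\le|z-q_j|\le2r$ enter. If $f$ is meromorphic in $B(q_j,2r)$ with poles in $B(q_j,r)$, then $\Res_rf$ is the sum of its residues. If $r=r(t)$ and $|\dot r|\lesssim r/s$, an integration by parts gives
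\begin{equation}\label{dRes}
\frac d{dt}\Res_rf=\Res_rf_t+\frac1\pi\int\db f\,\pp_t\chi_r=\Res_rf_t+O\Big(\frac{r^2}s\sup_{r\le|z-q_j|\le2r}|\db f|\Big).
\end{equation}

Our first assumption is
\begin{equation}\label{A1}
\|u-U_*\|_\infty\le\delta,
\end{equation}
where $\delta>0$ is a fixed small constant. It implies
\begin{equation}\label{charts}
|w|\le2\ \text{ on }\ \Omega:=\R^2\setminus\bigcup_jB(q_j,r_j),\qquad \Big|v-\frac{z-q_j}{k_j\la_*}\Big|\le\frac1{10}\ \text{ on }B(q_j,4r_j).
\end{equation}
We may therefore define $p_j,\xi_j,c_j\in\C$ by
\begin{equation}\label{param}
p_j=\Res_{2r_j}w,\qquad \Res_{2r_j}\big[(z-\xi_j)w\big]=0,\qquad c_j=\Res_{\sqrt s}\frac w{z-q_j}.
\end{equation}
Here $p_j=k_j\la_*(1+O(\delta))\ne0$, so $\xi_j$ is well defined. The number $c_j$ is an average of $w$ at distance about $\sqrt s$ from $q_j$. Put
\[
\Xi=(\Xi_1,\dots,\Xi_N)\in\C^{3N},\qquad \Xi_j=\Big(\frac{p_j-k_j\la_*}{\ell_0^{-1/2}\la_*},\ \frac{\xi_j-q_j}{s^{26/25}},\ \frac{c_j}{s^{2/5}}\Big),
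\]
and give $\C^{3N}$ the maximum norm. The remaining assumptions are
\begin{gather}
\|u_t\|_2\le K,\qquad \|Y\|_2\le Kms^{-1/2},\label{A2}\\
|\Xi|\le3 .\label{A3}
\end{gather}

\subsection{The initial data}

\begin{lemma}\label{data}
There is a family of maps $u_0^\alpha:\R^2\to S^2$, indexed by $\alpha\in\C^{3N}$ with $|\alpha|\le2$, such that $u_0^\alpha-U_\infty\in C_c^\infty$ is continuous in $\alpha$ in every $H^k$, and at $t=0$
\begin{gather*}
\|\psi\|_2+\|u-U_\infty\|_2\lesssim T^{1/4},\qquad \|u_t\|_2\lesssim1,\qquad \|Y\|_2\lesssim ms^{-1/2},\\
\|u-U_*\|_\infty\lesssim\ell_0^{-1/2},\qquad |\Xi-\alpha|\le\tfrac12,\qquad \dot p_j=-k_jm\big(1+O(T^{2/5})\big).
\end{gather*}
\end{lemma}

\begin{proof}
We take $u_0^\alpha=U_\infty$ away from the points, describe it near $q_j$, and drop the index $j$. Let $p^0,\xi^0,c^0$ be the values of $p,\xi,c$ that would give $\Xi_j(0)=\alpha_j$. Put
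\[
P=-\frac k{\ell_0},\qquad \la=|p^0|\sim\frac T{\ell_0},\qquad \zeta=z-\xi^0,\qquad r=|\zeta|,\qquad \sigma=\frac{r^2}{\la^2},\qquad \varsigma=\frac{r^2}T .
\]
The function
\[
\Lambda(\sigma)=\frac{(1+\sigma)^2}{\sigma^2}\Big(\ln(1+\sigma)-\frac\sigma{1+\sigma}\Big)\qquad\text{solves}\qquad \sigma\Lambda'+\frac{2\Lambda}{1+\sigma}=1 .
\]
It is smooth on $[0,\infty)$ and satisfies $|(\sigma\pp_\sigma)^n\Lambda|\le C_n\ln(2+\sigma)$. For $r\le2T^{1/4}$ define
\[
\omega=\frac P\nu\,\bar\zeta\Big(\int_0^1\Lambda(\theta\sigma)\,d\theta-\ln(1+\varsigma)\Big),\qquad \tilde w=\frac{p^0}\zeta+\omega,\qquad w=\chi\Big(\frac\zeta{T^{1/4}}\Big)\frac{\tilde w+c^0}{1-\overline{c^0}\tilde w},
\]
and let $u_0^\alpha=S(w)$. This map is smooth, because $1/\tilde w$ is smooth near $\zeta=0$.

Write $h=O_*(A)$ if $|\nabla^nh|\le C_nr^{-n}A$ for all $n\ge0$. Since $|P|\ln(2+\sigma)\lesssim1$, we have $\omega=O_*(r)$. In particular $w=O_*(T^{1/4})$ on the annulus $T^{1/4}\le r\le2T^{1/4}$. There $|\psi|\lesssim1$, $|u_t|\lesssim T^{-1/4}$ and $|Y|\lesssim T^{-1/2}$. As the annulus has area $O(T^{1/2})$, its contributions to the three norms are acceptable.

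For $r\le T^{1/4}$, the map $S(w)$ is a fixed rotation of $S(\tilde w)$, so we may compute with $\tilde w$. Let $\Gamma(w)=2\bar w/(1+|w|^2)$. By \eqref{chart}, $\tilde w_t=\nu(\pp-A)\db\omega$ with $A=\Gamma(\tilde w)\pp\tilde w$. For the pure pole $p^0/\zeta$ this coefficient is $A_0=-2/(\zeta(1+\sigma))$. Since $|\nabla^n\Gamma(w)|\lesssim\jb w^{-1-n}$,
\[
A-A_0=\Gamma(\tilde w)\,\pp\omega-\Big(\Gamma(\tilde w)-\Gamma\Big(\frac{p^0}\zeta\Big)\Big)\frac{p^0}{\zeta^2}=O_*(1).
\]
Next, $\db\omega=\frac P\nu(\Lambda(\sigma)-\tilde\Lambda(\varsigma))$, where $\tilde\Lambda=\ln(1+\varsigma)+\varsigma/(1+\varsigma)$. We have
\[
(\pp-A_0)\Lambda=\frac1\zeta,\qquad \pp\tilde\Lambda=\frac1\zeta\Big(1-\frac1{(1+\varsigma)^2}\Big),\qquad A_0\tilde\Lambda=O_*\Big(\frac{\varsigma}{r(1+\sigma)}\Big)=O_*(1).
\]
Therefore
\begin{equation}\label{wt0}
\tilde w_t=\frac P{\zeta(1+\varsigma)^2}+O_*(1).
\end{equation}
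Lengths of tangent vectors carry the factor $2/(1+|\tilde w|^2)\sim r^2/(r^2+\la^2)$. Hence
\[
|\psi|\lesssim1,\qquad |u_t|\lesssim\frac{|P|\,r}{r^2+\la^2}+1,\qquad |Y|\lesssim\frac{|P|}{T(1+\varsigma)^3}+\frac r{r^2+\la^2}+|u_t| .
\]
The $L^2$ norm of $r/(r^2+\la^2)$ on this disc is $O(\ell_0^{1/2})$, and $|P|\sim m(0)=1/\ell_0$. This proves the first line of estimates.

Near $q$, the map $u_0^\alpha$ is within $O(T^{1/4})$ of $S(p^0/\zeta)$, which gives the bound on $u-U_*$. For $r\sim\la$ we have $w=p^0/\zeta+O(T^{2/5})$ and, by \eqref{wt0}, $w_t=(P/\zeta)(1+O(T^{2/5}))$. For $r\sim T^{1/2}$ we have $w=c^0+O(T^{1/2})$. So \eqref{param} and \eqref{dRes} give
\[
|p-p^0|+|\xi-\xi^0|\lesssim T^{2/5}\la,\qquad |c-c^0|\lesssim T^{1/2},\qquad \dot p=P\big(1+O(T^{2/5})\big). \qedhere
\]
\end{proof}

From now on, $u$ is the solution with datum $u_0^\alpha$. We denote by $I$ the largest interval in $[0,\min\{T,T_{\max}\})$ that contains $0$ and on which \eqref{A1}, \eqref{A2} and \eqref{A3} hold. All statements in Sections \ref{s4} and \ref{s5} concern times $t\in I$. By Lemmas \ref{energy} and \ref{data}, and by \eqref{A2},
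\begin{equation}\label{small}
\|\psi\|_2+\|u-U_\infty\|_2\lesssim T^{1/4}\qquad\text{on }I .
\end{equation}

\section{Estimates at a fixed time}\label{s4}

\subsection{The antiholomorphic derivative}

\begin{lemma}\label{psi}
We have $\|\psi\|_n\le C_nK$ for $2\le n<\infty$, and
\[
\|\psi\|_\infty\lessapprox1,\qquad \|\db w_t\|_{L^2(\Omega)}\lesssim Kms^{-1/2}.
\]
\end{lemma}

\begin{proof}
Kato's inequality, \eqref{Bochner} with $X=\psi$, and \eqref{GN} give
\[
\|\nabla|\psi|\|_2^2\lesssim\|u_t\|_2^2+\|\psi\|_4^4\lesssim K^2+\|\psi\|_2^2\,\|\nabla|\psi|\|_2^2 .
\]
The last term is absorbed by \eqref{small}, and \eqref{GN} then gives the $L^n$ bounds. Since $\bar DD\psi=Y/\nu$, \eqref{comm} yields
\[
\pp\db|\psi|^2=|D\psi|^2+|\bar D\psi|^2+2\operatorname{Re}\jb{Y/\nu,\psi}+\tfrac12(|\phi|^2-|\psi|^2)|\psi|^2\ge-h,
\]
where $h=|Y||\psi|+|\psi|^4$. By H\"older's inequality, $\|h\|_{4/3}\lessapprox s^{-1/2}$. The mean value inequality on $B=B(x,s)$ gives, for every $n<\infty$,
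\[
|\psi(x)|^2\lesssim s^{-2}\int_B|\psi|^2+\int_B\ln\frac s{|x-x'|}\,h(x')\,dx'\lesssim s^{-4/n}\|\psi\|_n^2+s^{1/2}\|h\|_{4/3}.
\]
Thus $\|\psi\|_\infty\lessapprox1$. The last claim follows from \eqref{dbft}, \eqref{charts} and \eqref{A2}.
\end{proof}

\subsection{The map}

Put
\[
\la_j=|p_j|\sim\la_*,\qquad y_j=\frac{z-\xi_j}{p_j},\qquad U_j=S(1/y_j),\qquad \Phi=u-U_\infty-\sum_j(U_j-U_\infty).
\]
This is the decomposition \eqref{form}, with $\gamma_j=-\arg p_j$. Note that $|\nabla U_j|\sim\la_*^{-1}\jb{y_j}^{-2}$.

\begin{lemma}\label{map}
There are functions $g$ and $e$ on $\R^2$ such that
\begin{gather}
\|\nabla g\|_n\le C_nK\quad(4\le n<\infty),\qquad \|g\|_\infty\lesssim T^{1/20},\qquad |g|\lessapprox s^{2/5}+\min_j|z-q_j|,\label{g}\\
|\Phi|\lesssim|g|+s^{1/2},\qquad |\nabla\Phi|\lesssim|g|\sum_j|\nabla U_j|+e,\qquad \|e\|_4\lesssim K .\label{Phi}
\end{gather}
Consequently,
\begin{equation}\label{Phi4}
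\|\nabla\Phi\|_4+\sum_j\big\||\Phi||\nabla U_j|\big\|_4\lessapprox s^{-1/10}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: removing the poles.} On $B=B(q_j,3r_j)$ let $\vartheta=\mathcal C(\mathbf 1_B\db v)$. By \eqref{Cauchy} and Lemma \ref{psi},
\begin{equation}\label{theta}
\|\vartheta\|_{L^\infty(B)}\lessapprox s,\qquad \|\nabla\vartheta\|_{L^n(B)}+r_j^{-1}\|\vartheta\|_{L^n(B)}\le C_nK .
\end{equation}
The function $h=v-\vartheta$ is holomorphic in $B$ and lies within $1/5$ of $(z-q_j)/(k_j\la_*)$. By Rouch\'e's theorem it has exactly one zero $\hat\xi_j$, which is simple and lies in $\overline B(q_j,r_j/5)$. The residue $\hat p_j$ of $1/h$ at this zero is $O(r_j)$. By Cauchy's estimate, $|\nabla h|\lesssim1/r_j$ on $B(q_j,2r_j)$.

Define $\hat w=1/(v-\chi_{r_j}\vartheta)$ in each disc $B(q_j,2r_j)$, and $\hat w=w$ elsewhere. Then
\begin{equation}\label{what}
\hat w=\sum_j\frac{\hat p_j}{z-\hat\xi_j}+g
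\end{equation}
defines a smooth function $g$, which belongs to $W^{1,n}$ for $n>2$. We have $\db g=0$ in each $B(q_j,r_j)$. On $r_j\le|z-q_j|\le2r_j$ we have $|\hat w|\le5/4$. Hence \eqref{charts}, \eqref{theta} and Lemma \ref{psi} give $\|\db g\|_n\le C_nK$, and the first bound in \eqref{g} follows. By Morrey's inequality,
\begin{equation}\label{Morrey}
|g(z)-g(z')|\lesssim K|z-z'|^{1/2},\qquad |g(z)-g(z')|\lessapprox s+|z-z'| .
\end{equation}
Outside the discs $B(q_j,T^{1/2})$ we have $|g|\lesssim|u-U_\infty|+T^{1/2}$. By \eqref{small}, every disc of radius $T^{1/8}$ therefore contains a point where $|g|\lesssim T^{1/8}$. So $\|g\|_\infty\lesssim KT^{1/16}\lesssim T^{1/20}$.

\textbf{Step 2: identifying the parameters.} We have $w=\hat w$ on the annuli used in \eqref{param}. Insert \eqref{what} into \eqref{param}, and use \eqref{Morrey} to replace $g$ by $g(q_j)$. This gives
\[
p_j=\hat p_j+\tO(s^2),\qquad p_j(\xi_j-q_j)=\hat p_j(\hat\xi_j-q_j)+\tO(s^3),\qquad c_j=g(q_j)+\tO(s^{1/2}).
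\]
Hence $|\hat p_j-p_j|+|\hat\xi_j-\xi_j|\lessapprox s^2$. By \eqref{A3} and \eqref{Morrey}, the last bound in \eqref{g} holds.

\textbf{Step 3: returning to the sphere.} Since $|\nabla^nS(w)|\lesssim\jb w^{-1-n}$ for $n\ge1$, we have, for $f$ meromorphic and $|\tilde g|\le1$,
\[
|S(f+\tilde g)-S(f)|\lesssim|\tilde g|,\qquad |\nabla(S(f+\tilde g)-S(f))|\lesssim|\nabla\tilde g|+|\tilde g||\nabla S(f)| .
\]
Apply this to $\hat w=f+\tilde g$, with $f=\hat p_j/(z-\hat\xi_j)$ on $B(q_j,2d)$ and with $f=0$ outside these discs. The poles not included in $f$, and the corresponding terms $U_i-U_\infty$, are $O(s)$ in $C^1\cap W^{1,4}$ there. Replacing $(\hat p_j,\hat\xi_j)$ by $(p_j,\xi_j)$ changes $S(f)$ by $\tO(s)$, and its gradient by $\tO(s)|\nabla U_j|$, which is $\tO(s^{1/2})$ in $L^4$. Finally, $u-S(\hat w)$ vanishes outside the discs $B(q_j,2r_j)$. Inside them it is $O(|\vartheta|)$, with gradient $O(|\nabla\vartheta|+|\vartheta|/r_j)$. Together with \eqref{theta}, this proves \eqref{Phi}.

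Estimate \eqref{Phi4} follows from \eqref{g} and \eqref{Phi}, because $\|\nabla U_j\|_4\lesssim\la_*^{-1/2}$ and $\||z-q_j||\nabla U_j|\|_4\lesssim\la_*^{1/2}$.
\end{proof}

\subsection{The velocity}

\begin{lemma}\label{velocity}
For each $j$,
\begin{gather}
\dot p_j=\Res_{2r_j}w_t+\tO(s)=\tO(1),\qquad |\dot\xi_j|\lessapprox s^{1/20},\qquad |\dot c_j|\lessapprox s^{-1/2},\label{mod}\\
|\psi|\lesssim(|\dot p_j|+m)\jb{y_j}\quad\text{on }\R^2 .\label{psisharp}
\end{gather}
Moreover, there is a function $\mathcal R$ such that
\begin{equation}\label{ut}
|u_t|\lesssim\sum_j\frac{|\dot p_j|}{\la_*\jb{y_j}}+\mathcal R,\qquad \|\mathcal R\|_4\lessapprox s^{-9/20}.
\end{equation}
\end{lemma}

\begin{proof}
The claims about $\dot p_j$ and $\dot c_j$ in \eqref{mod} follow from \eqref{dRes}, Lemma \ref{psi}, and the bound $|\Res_rf|\lesssim\|f\|_{L^2(r\le|z-q_j|\le2r)}$. For the other claims, drop the index $j$ and put $L=s^{-1/10}$. In Steps 1--3, all functions are regarded as functions of $y$, and norms are taken with respect to $dy$.

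On $B=\{|y|\le2L\}$, Lemma \ref{map} gives
\[
\frac{2|v-y|}{\jb v\jb y}=|u-U_j|\lessapprox s^{2/5}.
\]
Hence, on $B$,
\begin{equation}\label{vy}
\rho=1+|v|^2\sim\jb y^2,\qquad |v-y|\lessapprox s^{1/5}.
\end{equation}

\textbf{Step 1: $v_t$ is almost affine.} Let $Z=-p\,v_t$, so that $|Z|=\frac12\la\rho|u_t|$. By \eqref{A2} and \eqref{dbft},
\[
\|\jb y^{-2}Z\|_{L^2(B)}\lessapprox1,\qquad \|\db_yZ\|_{L^2(B)}\lessapprox\la L^2(s^{-1/2}+L)\lessapprox s^{3/10}.
\]
By \eqref{Cauchy}, $Z'=\mathcal C(\mathbf 1_B\db_yZ)$ is $\tO(s^{1/4})$ in $L^4(B)$ and $\tO(s^{1/5})$ in $L^2(B)$. So $Z-Z'$ is holomorphic, and it is $\tO(L^2)$ in $L^2(B)$. By Cauchy's estimate, its second derivative is $\tO(L^{-1})$ on $B'=\{|y|\le L\}$. Taylor's formula now gives constants $\beta_0,\beta_1$ with
\begin{equation}\label{Z}
Z=\beta_0+\beta_1y+\jb y^2\mathcal E\quad\text{on }B',\qquad \|\mathcal E\|_{L^4(B')}\lessapprox L^{-1/2}+s^{1/4}\lesssim s^{1/20}.
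\end{equation}
Taking $L^2$ norms on $\{|y|\le1\}$ shows that $|\beta_0|+|\beta_1|\lessapprox1$. Below, $\mathcal E$ denotes any function with the bound in \eqref{Z}.

\textbf{Step 2: the coefficients.} Let $E=\db_zv/\rho^2$, so that $|E|=|\psi|/(2\rho)\lessapprox\jb y^{-2}$. By \eqref{chart}, \eqref{vy} and \eqref{Z},
\begin{equation}\label{E}
\pp_yE=-\frac Z{\nu\rho^2}+O(\la|\psi|^2)=-\frac{\beta_0+\beta_1y}{\nu\jb y^4}+\frac{\mathcal E}{\jb y^2}\qquad\text{on }B'.
\end{equation}
Integrate over $B'$. The left side gives a boundary term of size $\tO(L^{-1})$. On the right side, the term with $\beta_1$ is odd, and $\jb y^{-2}\in L^{4/3}$. Hence
\[
|\beta_0|\lessapprox s^{1/20}.
\]
On the annulus $2r_j\le|z-q_j|\le4r_j$ we have $1\le|y|\le5$, and
\[
w_t=\frac Z{pv^2}=\frac{\beta_0\,p}{(z-\xi)^2}+\frac{\beta_1}{z-\xi}+\frac{\mathcal E}p .
\]
Therefore $\dot p=\beta_1+\tO(s^{1/20})$. Differentiating the second identity in \eqref{param} by means of \eqref{dRes} gives
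\[
p\,\dot\xi=\Res_{2r_j}\big[(z-\xi)w_t\big]+\tO(s^2)=p\big(\beta_0+\tO(s^{1/20})\big).
\]
This proves \eqref{mod}.

\textbf{Step 3: the bound on $\psi$.} By \eqref{E} and Step 2, $\|\jb y^2\pp_yE\|_{L^4(B')}\lesssim|\dot p|+m$. Splitting the plane according to whether $|y-y'|\le\jb y/2$, one finds that the function $y'\mapsto\jb{y'}^{-2}|y-y'|^{-1}$ has $L^{4/3}$ norm $O(\jb y^{-1})$. For $|y|\le L/2$, the Cauchy-Pompeiu formula on $B'$ then gives
\[
|E(y)|\lesssim\sup_{\pp B'}|E|+\int_{B'}\frac{|\pp_yE(y')|}{|y-y'|}\,dy'\lesssim\tO(L^{-2})+\frac{|\dot p|+m}{\jb y}\lesssim\frac{|\dot p|+m}{\jb y}.
\]
This is \eqref{psisharp} for $|y|\le L/2$. For $|y|\ge L/2$, it follows from $\|\psi\|_\infty\lessapprox1$.

\textbf{Step 4: the bound on $u_t$.} On $B'$ we have $|u_t|\sim\la^{-1}\jb y^{-2}|Z|$. So \eqref{ut} holds there by \eqref{Z} and Step 2, with a remainder $\la^{-1}|\mathcal E|$ whose $L^4(dx)$ norm is $\tO(s^{-1/2+1/20})$. Outside the discs $\{|y_j|\le L\}$, $w_t$ coincides with $f=w_t\prod_j(1-\chi(2y_j/L))$. By \eqref{GN} and Lemma \ref{psi},
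\[
\|f\|_4^2\lesssim\|f\|_2\|\db f\|_2\lessapprox s^{-1/2}+(L\la_*)^{-1}\lessapprox s^{-9/10}. \qedhere
\]
\end{proof}

\section{Reduced equations}\label{s5}

Fix $j$, translate $q_j$ to the origin, and drop the index from $p_j$, $k_j$ and $y_j$. Define
\[
G=\frac1{\pi\nu s}\,e^{-|z|^2/(\nu s)},\qquad \Theta=\chi_d-\chi_{2r_j},\qquad M=\nu\int\Theta\,G\,\db w\,dx .
\]
The kernel $G$ solves $G_t=-\nu\pp\db G$, and $|e^{-|z|^2/(\nu s)}|=e^{-a|z|^2/(4s)}$.

\begin{lemma}\label{reduced}
We have
\begin{equation}\label{red}
M=\ell\,\dot p+O\big((|\dot p|+m)\ln\ell\big),\qquad s\dot M=-\dot p+O(s^{1/10}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N=w_t-\nu\pp\db w$. On the support of $\Theta$, \eqref{chart} gives $|\mathcal N|\lesssim|w||\nabla u||\psi|$. There we also have
\[
|z|\sim\la_*|y|,\qquad |w|\lesssim\min\{1,\ |y|^{-1}+|\Phi|+s\},\qquad |\nabla u|\lesssim|\nabla U_j|+|\nabla\Phi|+s .
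\]
We use \eqref{psisharp} for the product $|y|^{-1}|\nabla U_j||\psi|$. For the other products we use $\|\psi\|_\infty\lessapprox1$ and \eqref{Phi4}. The result is
\begin{equation}\label{N}
\Theta|\mathcal N|\lesssim(|\dot p|+m)\frac{\la_*}{|z|^2}\mathbf 1_{\{|z|\ge2r_j\}}+\mathcal N',\qquad \|\mathcal N'\|_4\lessapprox s^{-1/10}.
\end{equation}
Below, terms that contain a derivative of $\chi_d$ are exponentially small in $1/s$, and we omit them.

\textbf{The first relation.} Let $H=e^{-|z|^2/(\nu s)}/(\pi\bar z)$, so that $G=-\pp H$ for $z\ne0$. Integrating by parts,
\[
M=\int\Theta Hw_t-\int\Theta H\mathcal N+\nu\int H\,\pp\Theta\,\db w .
\]
The second integral is $O(|\dot p|+m)$, by \eqref{N} and $\|H\|_{4/3}\lesssim s^{1/4}$. So is the third, by \eqref{psisharp}. For the first integral, write $\Theta H=\db F$ with
\[
F(z)=-\frac2\pi\int_{|z|}^\infty\Theta(r)\,e^{-r^2/(\nu s)}\frac{dr}r .
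\]
On $B(0,2r_j)$ the function $F$ equals a constant $F_0$, and
\[
-\pi F_0=2\ln\frac{\sqrt s}{r_j}+O(1)=\ell+O(\ln\ell).
\]
The function $F-F_0\chi_{2r_j}$ is supported in $\Omega$. It is bounded by $C\ln(2+\sqrt s/|z|)\,e^{-a|z|^2/(8s)}$, so its $L^2$ norm is $O(\sqrt s)$. By Lemma \ref{psi} and \eqref{mod},
\[
\int w_t\,\db F=-\pi F_0\Res_{2r_j}w_t-\int(F-F_0\chi_{2r_j})\,\db w_t=\big(\ell+O(\ln\ell)\big)\dot p+O(Km).
\]
Since $K\le\ln\ell$, the first relation follows.

\textbf{The second relation.} Differentiate $M$, use $G_t=-\nu\pp\db G$, and integrate by parts:
\[
\frac{\dot M}\nu=\int w_t\,G\,\db\chi_{2r_j}-\int\Theta\,\mathcal N\,\db G+\int\big(\nu\,\pp\Theta\,\db G+\Theta_tG\big)\db w .
\]
On the annulus $2r_j\le|z|\le4r_j$ we have $G=(\pi\nu s)^{-1}+O(1)$. So the first integral is $-\dot p/(\nu s)+\tO(1)$, by \eqref{mod}. The third integrand is $\tO(s^{-2})$ on this annulus, whose area is $O(s^2)$, so the third integral is $\tO(1)$. Finally, $|\nabla G|\lesssim s^{-2}|z|e^{-a|z|^2/(4s)}$, and hence $\|\nabla G\|_{4/3}\lesssim s^{-3/4}$. By \eqref{N}, the second integral is $\tO(s^{-1/2}+s^{-3/4-1/10})$. Altogether $s\dot M=-\dot p+\tO(s^{3/20})$.
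\end{proof}

\begin{prop}\label{rate}
On $I$ we have $\dot p_j=k_j\dot\la_*\big(1+O(K/\ell_0)\big)$.
\end{prop}

\begin{proof}
Let $\mu=\ell M/\ell_0$, so that $M/\ell=m\mu$. The first relation in \eqref{red} gives $|\dot p|\lesssim m(1+|\mu|)$, and then
\begin{equation}\label{pmu}
\dot p=m\Big[\mu+O\Big((1+|\mu|)\frac{\ln\ell}\ell\Big)\Big].
\end{equation}
By Lemma \ref{data}, $\mu=-k+O(K/\ell_0)$ at $t=0$. Since $d/d\ell=s\,d/dt$, the two relations in \eqref{red} give
\[
\frac{d\mu}{d\ell}=\frac{M+\ell s\dot M}{\ell_0}=\frac{M-\ell\dot p+O(\ell s^{1/10})}{\ell_0}=O\Big((1+|\mu|)\frac{\ln\ell}{\ell^2}\Big).
\]
We have $\int_{\ell_0}^\infty\ell^{-2}\ln\ell\,d\ell\lesssim K/\ell_0$, so Gronwall's inequality gives $\mu=-k+O(K/\ell_0)$ on $I$. Insert this into \eqref{pmu} and recall that $\dot\la_*=-m(1+2/\ell)$.
\end{proof}

\section{Completion of the construction}\label{s6}

\subsection{Proof of Theorem \ref{thm}}

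\textbf{Step 1. Improving \eqref{A1} and \eqref{A2}.} By Proposition \ref{rate}, $|\dot p_j|\lesssim m$ on $I$. Let $\varrho=\min_j\jb{y_j}$. Lemmas \ref{psi}--\ref{velocity} give
\[
|\nabla u|\lesssim\frac1{\la_*\varrho^2}+|\nabla\Phi|,\qquad |u_t|\lesssim\frac m{\la_*\varrho}+\mathcal R,\qquad |\psi|\lesssim m\varrho,\qquad \|\psi\|_\infty\lessapprox1 .
\]
In particular $\|\nabla u\|_4\lessapprox s^{-1/2}$ and $\|u_t\|_4^2\lesssim m^2/\la_*=m/s$. Also,
\[
\big\||\nabla u||\psi||u_t|\big\|_2\lesssim\frac{m^2}{\la_*^2}\|\varrho^{-2}\|_2+\|\psi\|_\infty\big(\|\nabla\Phi\|_4\|u_t\|_4+\la_*^{-1/2}\|\mathcal R\|_4\big)\lesssim\frac{m^2}{\la_*}+\tO(s^{-19/20}).
\]
Thus $\mathcal F\lesssim m/s$. Since $\|\psi\|_\infty^2\|Y\|_2^2\lessapprox s^{-1}$, Lemma \ref{energy} yields
\[
\frac d{dt}\big(1+\|u_t\|_2^2\big)^{1/2}\le C\frac ms,\qquad \frac d{dt}\|Y\|_2^2\le C\frac{m^2}{s^2}.
\]
Now $\int_0^T(m/s)\,dt=1$ and $\frac d{dt}(m^2/s)=(1-4/\ell)\,m^2/s^2$. With Lemma \ref{data}, we obtain
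\[
\|u_t\|_2\lesssim1,\qquad \|Y\|_2\lesssim ms^{-1/2}.
\]
These bounds improve \eqref{A2}, because $K\to\infty$ as $T\to0$. By Lemma \ref{map} and \eqref{A3}, $\|u-U_*\|_\infty\lesssim\ell_0^{-1/2}$, which improves \eqref{A1}.

\textbf{Step 2. The gradient bound.} By \eqref{LLG}, $|\Delta u|\le|u_t|+|\nabla u|^2$. Hence, by \eqref{GN},
\[
\|\nabla^2u\|_4\lesssim\|u_t\|_4+\|\nabla u\|_4^{3/2}\|\nabla^2u\|_4^{1/2},\qquad\text{so}\qquad\|\nabla^2u\|_4\lesssim\|u_t\|_4+\|\nabla u\|_4^3\lessapprox s^{-3/2}.
\]
The bubbles $U_j$ satisfy the same bound. By \eqref{GN} and \eqref{Phi4},
\begin{equation}\label{grad}
\|\nabla\Phi\|_\infty\lesssim\|\nabla\Phi\|_4^{1/2}\|\nabla^2\Phi\|_4^{1/2}\lessapprox s^{-4/5}.
\end{equation}
In particular $\|\nabla u\|_\infty\lesssim\la_*^{-1}$ on $I$. By Proposition \ref{local} and Step 1, either $I=[0,T)$, or $I=[0,t_1]$ with $t_1<T$ and $|\Xi(t_1)|=3$.

\textbf{Step 3. Choice of the initial datum.} Each component of $\Xi$ has the form $f/\varpi$, where $\varpi$ is one of the decreasing weights $\ell_0^{-1/2}\la_*$, $s^{26/25}$ and $s^{2/5}$. By Proposition \ref{rate} and \eqref{mod}, the corresponding derivatives $\dot f$ are $O(mK/\ell_0)$, $\tO(s^{1/20})$ and $\tO(s^{-1/2})$. In each case $|\dot f|<|\dot\varpi|$. Therefore, on $I$,
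\begin{equation}\label{out}
\frac d{dt}\frac{|f|}\varpi\ge\frac{|\dot\varpi|-|\dot f|}\varpi>0\qquad\text{whenever }|f|\ge\varpi .
\end{equation}

Suppose that for every $\alpha$ with $|\alpha|\le2$ there is a time in $I$ at which $|\Xi|\ge1$. Let $t_\alpha$ be the first such time. Then $|\Xi(t_\alpha)|\le5/2$, so $I$ extends beyond $t_\alpha$. By \eqref{out}, $|\Xi|>1$ immediately after $t_\alpha$. Continuous dependence now shows that $t_\alpha$ and $\Pi(\alpha)=\Xi(t_\alpha)$ are continuous in $\alpha$. Moreover, $|\Pi|\ge1$.

By Brouwer's theorem, the map $\alpha\mapsto-2\Pi(\alpha)/|\Pi(\alpha)|$ has a fixed point $\alpha$, and necessarily $|\alpha|=2$. For this $\alpha$, Lemma \ref{data} gives $t_\alpha=0$ and $|\Pi(\alpha)-\alpha|\le1/2$. This is impossible, since $\Pi(\alpha)$ is a negative multiple of $\alpha$. Hence there is an $\alpha$ for which $|\Xi|<1$ on $I$. For this $\alpha$, Step 2 gives $I=[0,T)$.

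\textbf{Step 4. Conclusion.} For this solution, $|\xi_j-q_j|\le s^{26/25}$, and $p_j\to0$ as $t\to T$. Integrating Proposition \ref{rate} from $t$ to $T$ gives
\[
p_j=k_j\la_*\big(1+O(K/\ell_0)\big).
\]
This is the claim about $\la_j$ and $\gamma_j$. The bounds on $\Phi$ follow from Lemma \ref{map} and \eqref{grad}, since $\la_*\le s$. They imply $|\nabla u(q_j,t)|\sim\|\nabla u\|_\infty\sim\la_*^{-1}$.

It remains to bound $\nabla u$ away from the points $q_j$. Let $\zeta$ be a smooth function that vanishes near them and equals $1$ outside a given bounded neighborhood of them. For $t$ close to $T$, we have $w=\hat w$ on the support of $\zeta$. By \eqref{what} and \eqref{g}, $w$ is bounded there, and $\nabla w$ is bounded in $L^4\cap L^8$. By \eqref{chart}, $(\pp_t-\nu\pp\db)(\zeta w)$ is then bounded in $L^4$, uniformly in $t$. The heat kernel of $\nu\pp\db$ at time $\tau$ has gradient $O(\tau^{-3/4})$ in $L^{4/3}$, and this is integrable in $\tau$. So Duhamel's formula bounds $\|\nabla(\zeta w)\|_\infty$ up to time $T$. \qed

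\subsection{Proof of Corollary \ref{cor}}

Since $\|u_t\|_2\lesssim1$, the function $u(\cdot,t)-U_\infty$ converges in $L^2$ as $t\to T$. Away from the points $q_j$, the gradient $\nabla u$ is bounded, and hence $\Delta u$ is bounded in $L^2_{\rm loc}$. There the convergence is therefore uniform and strong in $H^1_{\rm loc}$, and the same holds for $\Phi$.

Near $q_j$, we use \eqref{Phi} and \eqref{Morrey}, together with $g(q_j)\to0$ and $\|\nabla U_j\|_2^2=8\pi$. They give, for small $r$,
\[
\limsup_{t\to T}\big(\|\Phi\|_{L^\infty(B(q_j,r))}+\|\nabla\Phi\|_{L^2(B(q_j,r))}\big)\lesssim Kr^{1/2}.
\]
Letting $r\to0$ shows that $\Phi(\cdot,t)$ is Cauchy in $L^\infty\cap H^1_{\rm loc}$. Finally, $|\nabla U_j|^2dx\overset{*}{\rightharpoonup}8\pi\delta_{q_j}$, and $\nabla U_j\to0$ in $L^2$ outside any neighborhood of $q_j$. The cross terms in $|\nabla u|^2=|\sum_j\nabla U_j+\nabla\Phi|^2$ therefore tend to zero in $L^1_{\rm loc}$, which proves the last claim. \qed

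\end{document}
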